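\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\TTM}{\mathbb{T}M}
\newcommand{\TTHM}{\mathbb{T}_HM}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ean}{\mathcal{E}'_{r,\mathrm{an}}}
\newcommand{\Pan}{\Psi_{H,\mathrm{an}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

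\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Analytic pseudodifferential operators and the tangent groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Erp and Yuncken described classical pseudodifferential kernels as restrictions of families on the tangent groupoid that are homogeneous up to smooth errors. We sharpen their theorem to the real-analytic category: the family and the errors can be taken analytic exactly when the operator is analytic in the sense of Boutet de Monvel and Kr\'ee. On an arbitrary analytic filtered manifold, the same condition singles out the kernels with convergent homogeneous expansions, and these are closed under composition. We also determine when this calculus contains the parametrices of all its elliptic elements. This happens if and only if the osculating groups are M\'etivier groups or isotropic vector groups.
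\end{abstract}

\maketitle

\section{Introduction}

Van Erp and Yuncken \cite{EY}, building on Debord and Skandalis \cite{DS}, proved that classical pseudodifferential operators can be recognized from the tangent groupoid and its zoom action alone. They used this description to construct a calculus, with parametrices, on every filtered manifold.

Their theorem works modulo smooth kernels, so it says nothing about the growth of the terms in a symbol expansion. We show that the tangent groupoid also detects this growth. We then find the exact class of filtered manifolds on which the parametrix theorem survives in the analytic category.

\subsection{Outline of the strategy}

Recall that $\TTM=(TM\times\{0\})\sqcup(M\times M\times\RR^\times)$, and that the zoom action is given by $\alpha_\lambda(x,y,t)=(x,y,t/\lambda)$ and $\alpha_\lambda(x,\xi,0)=(x,\lambda\xi,0)$. By \cite[Theorem 2]{EY}, a properly supported kernel $P$ is classical of order $m$ exactly when $P=\PP|_{t=1}$ for a smooth family $\PP$ of distributions on the range fibres whose \emph{cocycle} $\alpha_{\lambda*}\PP-\lambda^m\PP$ is smooth.

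Consider a kernel on $\RR^n$ with an expansion $P(x,x-\xi)\sim\sum_j k_j(x,\xi)$ into homogeneous terms. The Taylor series of $\PP$ at $t=0$ is $\sum_j t^jk_j$. For smooth families there is no restriction on the size of the $k_j$. If $\PP$ is analytic in $t$, the series has to converge.

Analytic kernels cannot be cut off, so the support condition must be changed. For an analytic Lie groupoid $G$, let $\Ean(G)$ be the space of distributional densities along the fibres of the range map $r$ with two properties:
\begin{itemize}
\item the analytic wave front set does not meet the conormal bundle of the $r$-fibres (we then speak of an \emph{analytic family});
\item $r$ is proper on the analytic singular support.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $M$ be a real-analytic manifold and $m\in\RR$. A distribution $P$ on $M\times M$ is the kernel of a classical analytic pseudodifferential operator of order $m$ if and only if $P=\PP|_{t=1}$ for some $\PP\in\Ean(\TTM)$ such that $\alpha_{\lambda*}\PP-\lambda^m\PP$ is analytic for every $\lambda>0$. It suffices to require this for $\lambda=2$ and $\lambda=3$.
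\end{theorem}

The operators in question are those of Boutet de Monvel and Kr\'ee \cite{BK}, whose symbols satisfy $|a_j|\le C^{j+1}j!$ on a complex neighbourhood of the cosphere bundle. These bounds are thus consequences of the analyticity of $\PP$.

Now let $M$ be an analytic filtered manifold, with tangent groupoid $\TTHM$. Define $\Pan^m(M)$ by the condition of Theorem \ref{thm:main}, with $\TTHM$ in place of $\TTM$.

\begin{theorem}\label{thm:filtered}
A kernel belongs to $\Pan^m(M)$ if and only if it is analytic off the diagonal and is locally, up to an analytic kernel, the sum of a convergent expansion of order $m$ (Definition \ref{def:expansion}). Modulo analytic kernels, composition maps $\Pan^m\times\Pan^{m'}$ to $\Pan^{m+m'}$, and the principal cosymbol is multiplicative.
\end{theorem}

In the smooth calculus, every operator with invertible cosymbol has a parametrix. Here the answer depends on the geometry.

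\begin{definition}
A graded Lie algebra is of \emph{M\'etivier type} if it has the form $\fg=\fg_w\oplus\fg_{2w}$, and the form $\beta([X,Y])$ is nondegenerate on $\fg_w$ for each nonzero $\beta\in\fg_{2w}^*$. We allow $\fg_{2w}=0$.
\end{definition}

Trivial filtrations, contact structures and quaternionic contact structures have osculating algebras of this type.

\begin{theorem}\label{thm:parametrix}
Let $x_0$ be a point of an analytic filtered manifold. The following are equivalent.
\begin{enumerate}
\item The osculating Lie algebra at $x_0$ is of M\'etivier type.
\item For all $m\in\RR$, every $P\in\Pan^m$ defined near $x_0$, whose cosymbol at $x_0$ is invertible among smooth cosymbols, has an inverse modulo analytic kernels in $\Pan^{-m}$ near $x_0$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is ordinary $H$-ellipticity at $x_0$. The inverse cosymbol is not assumed to be analytic, and the osculating groups may vary from point to point. We do not decide which individual operators have analytic parametrices when (1) fails.

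\subsection{Earlier work}

The smooth characterization has been extended and compared with other calculi in \cite{DH,CY,FFF,McD}. These papers work modulo smooth kernels.

The analytic calculus for the trivial filtration is due to \cite{BK,BdM}. The translation between analytic symbols and convergent kernel expansions is known \cite{BGM}, and we include a short proof of the form we need. Geller \cite{Gel} constructed an analytic calculus with parametrices on the Heisenberg group and on contact manifolds. So the implication (1)$\Rightarrow$(2) is known in substance for trivial filtrations and contact structures. To our knowledge, the groupoid characterization, the calculus on general filtered manifolds and the equivalence in Theorem \ref{thm:parametrix} are new.

Analytic hypoellipticity in the presence of a symplectic characteristic set goes back to Treves, Tartakoff, M\'etivier and Sj\"ostrand \cite{Tre,Tar,Met,Sj2}. We borrow the use of wave packets and complex deformations of phase space from Sj\"ostrand \cite{Sj1,Sj2}. The additional task here is to obtain analyticity in the base variables of the groupoid, including $t$ at $t=0$. The use of complexified representations as an obstruction comes from Helffer \cite{Hel}.

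\subsection{Structure of the paper}

Sections \ref{sec:conv} and \ref{sec:groupoid} set up convolution and coordinates. Theorem \ref{thm:filtered} is proved in Section \ref{sec:ops}, and Theorem \ref{thm:main} in Section \ref{sec:classical}. The two halves of Theorem \ref{thm:parametrix} occupy Sections \ref{sec:par} and \ref{sec:fail}. Section \ref{sec:systems} records the extension to systems.

\section{Convolution of analytic families on Lie groupoids}\label{sec:conv}

\subsection{Analytic wave front sets}

We write $\WF_a$ and $\sing$ for the analytic wave front set and the analytic singular support. The sign $\equiv$ means equality modulo analytic functions. The Euclidean norm is $\|\cdot\|$, and $z^2=z\cdot z$ for complex vectors. We use the rules of \cite[\S8.5]{Hor} for the behaviour of $\WF_a$ under products, pullbacks and integration.

\begin{lemma}\label{lem:families}
Let $u(p,\xi)$ be a continuous family of distributions in $\xi$.
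\begin{enumerate}
\item If $p\mapsto u(p,\cdot)$ extends holomorphically, then $\WF_a(u)$ contains only covectors of the form $(0,\theta_\xi)$.
\item Let the $u(p,\cdot)$ be supported in a fixed compact set, with a bounded complex neighbourhood $\cU$. Suppose that, for all entire $\varphi$, the function $\ip{u(p,\cdot),\varphi}$ extends holomorphically to a fixed neighbourhood of $p_0$, with bound $C\sup_\cU|\varphi|$. Then $\WF_a(u)$ contains no covector $(\theta_p,0)$ over $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the FBI criterion \cite{Sj1}, the complement of $\WF_a(u)$ is detected by locally uniform exponential decay, as $h\to\infty$, of the localized pairing of $u$ with
\[
\exp\big(-ih(\theta_p\cdot p+\theta_\xi\cdot\xi)-h(p-p')^2-bh(\xi-\xi')^2\big).
\]
Here $b>0$ is arbitrary. If $\theta_p\neq0$, shifting the contour in $p$ gains a factor $e^{-ch}$, with $c$ independent of $b$. The pairing in $\xi$ costs a power of $h$ in case (1), and $e^{C(b+\|\theta_\xi\|)h}$ in case (2).
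\end{proof}

\subsection{Transverse distributions}

Call a distribution on an analytic Lie groupoid \emph{transverse} if $\WF_a$ avoids the conormal bundles of both the $r$-fibres and the $s$-fibres. Transverse distributions that are properly supported along the $r$-fibres are fibred distributions in the sense of \cite{LMV}, so they have an associative convolution product.

\begin{lemma}\label{lem:conv}
If $u$ and $v$ are two such distributions, then $u*v$ is transverse, and $\sing(u*v)\subseteq\sing(u)\cdot\sing(v)$.
\end{lemma}

\begin{proof}
The convolution is the push-forward of $u(\gamma_1)v(\gamma_2)$ under the multiplication map $\mathrm{m}$. Suppose that
\[
\mathrm{pr}_1^*\theta_1+\mathrm{pr}_2^*\theta_2=\mathrm{m}^*\theta
\]
at a composable pair, where $\theta_1\in\WF_a(u)\cup\{0\}$ and $\theta_2\in\WF_a(v)\cup\{0\}$.

Vary the pair with $\gamma_1\gamma_2$ fixed. This shows that $\theta_1$ annihilates the $r$-fibre if and only if $\theta_2$ annihilates the $s$-fibre. By transversality, $\theta_1$ and $\theta_2$ are therefore both zero or both nonzero. In the second case, varying one factor at a time shows that $\theta$ annihilates neither fibre. In particular $\theta\ne0$, so the product $u(\gamma_1)v(\gamma_2)$ is defined. The claims now follow from the rules for $\WF_a$.
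\end{proof}

\subsection{The algebra of germs}

Fix a unit $p$. Let $\cA_p$ be the space of germs at $p$ of transverse distributions that are analytic off the unit space, modulo analytic germs.

Choose fibre coordinates $\xi$ in which the unit space is $\{\xi=0\}$. Multiplying by a cut-off $\chi(\xi)$ of small support gives a representative to which Lemma \ref{lem:conv} applies over a neighbourhood of $p$. Indeed, the new covectors in $\WF_a$ are combinations of the $d\xi_j$, and near $p$ these annihilate neither family of fibres.

Call two representatives $u,v$ \emph{compatible} if there is no $\gamma\neq p$ with $r(\gamma)=p$, $\gamma\in\sing(u)$ and $\gamma^{-1}\in\sing(v)$.

\begin{proposition}\label{prop:germs}
Convolution of compatible representatives makes $\cA_p$ an associative algebra. Its identity is the Dirac family $\II$.
\end{proposition}

\begin{proof}
For a compatible pair, Lemma \ref{lem:conv} shows that $u*v$ is analytic off the units near $p$. If $\chi$ has sufficiently small support, then $(u,\chi v)$ is compatible for any $v$. If $(u,v)$ is compatible, the same lemma shows that $u*(v-\chi v)$ is analytic at $p$. So we may always shrink the support of $v$. Once we have done so, the lemma shows that changing the representative of either factor changes $u*v$ by an analytic germ.

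For three factors, choose representatives with successively much smaller supports. All the pairs occurring in the associative law are then compatible.
\end{proof}

\section{The tangent groupoid of an analytic filtered manifold}\label{sec:groupoid}

Let $TM$ be filtered by analytic subbundles $H^i$, with $[H^i,H^j]\subseteq H^{i+j}$ on sections. Choose a local analytic frame $X_1,\dots,X_n$ adapted to the filtration, with weights $w_1,\dots,w_n$. Put
\[
\delta_t\xi=(t^{w_j}\xi_j)_j,\qquad d_H=\sum w_j,\qquad [\bfa]=\sum w_j\bfa_j .
\]
Fix an even homogeneous norm $|\xi|$ which is analytic away from $0$.

By \cite{EY2}, the map
\[
(x,\xi,t)\mapsto\big(x,\ \exp(-\textstyle\sum t^{w_j}\xi_jX_j)x,\ t\big)
\]
extends to a chart of $\TTHM$, defined where $\delta_t\xi$ is small. Each component of a transition map or of a groupoid operation is smooth, and is the quotient of an analytic function by a power of $t$. It is therefore analytic, so $\TTHM$ is an analytic Lie groupoid.

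Write $p=(x,t)$, and identify a density $u\,d\xi$ with $u$. We need the following facts.
\begin{itemize}
\item[(T1)] The product is $(p,z)\,(s(p,z),\xi)=(p,z\cdot_p\xi)$. For small $t$ it is defined for $z,\xi$ in any given compact set. At $t=0$ it is the Baker--Campbell--Hausdorff law of the osculating group $G_x$.
\item[(T2)] $(\alpha_{\lambda*}u)(x,\xi,t)=\lambda^{-d_H}u(x,\delta_{1/\lambda}\xi,\lambda t)$.
\item[(T3)] A kernel $P(x,\xi)$, placed on the slice $t>0$, reads $t^{d_H}P(x,\delta_t\xi)$.
\item[(T4)] The $r$-fibres and $s$-fibres coincide at $t=0$. Hence an analytic family is transverse near any compact subset of that slice.
\end{itemize}

We also use the theorem of Cartan and Grauert \cite{Car,Gra}. On a real-analytic manifold, the sheaf of analytic sections of an analytic vector bundle has vanishing $H^1$, and analytic sections over a closed analytic submanifold extend.

\section{Analytic pseudodifferential operators}\label{sec:ops}

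\subsection{Convergent expansions}

Put $d_j=j-m-d_H$.

\begin{definition}\label{def:expansion}
A \emph{convergent expansion of order $m$} at $x_0$ is a sequence $K_j=k_j+q_j\log|\xi|$, $j\in\NN$, with the following properties.
\begin{enumerate}
\item $k_j(x,\cdot)$ is a distribution and $q_j(x,\cdot)$ is a polynomial, both homogeneous of degree $d_j$. They depend holomorphically on $x$ in a fixed complex neighbourhood $U$ of $x_0$.
\item For a fixed complex neighbourhood $V$ of $\{|\xi|=1\}$, they extend holomorphically to $U\times V$, where $|k_j|+|q_j|\le C^{j+1}$.
\end{enumerate}
\end{definition}

The terms with $j>m$ are locally integrable, and the series
\begin{equation}\label{eq:series}
\sum_{j\ge0}t^jK_j(x,\xi)
\end{equation}
converges where $|t|\,|\xi|$ is small. Its sum is analytic for $\xi\neq0$, and is a holomorphic family in $(x,t)$. By Lemma \ref{lem:families}(1) it is transverse at the units.

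Polynomials of degree $O(j)$ that are bounded by $C^{j+1}$ on $V$ satisfy a bound of the same form on the unit polydisc. So if all the $K_j$ are polynomials, \eqref{eq:series} is analytic. In particular the cocycle of \eqref{eq:series}, which is $-\lambda^m\log\lambda\sum t^jq_j$, is always analytic.

\subsection{A normal form}

\begin{proposition}\label{prop:normal}
Let $u(x,\xi,t)$ be a smooth family of distributions in $\xi$, defined near $(x_0,0,0)$ and analytic for $\xi\ne0$. Suppose that $\alpha_{\lambda*}u-\lambda^mu$ is analytic near this point for $\lambda=2,3$. Then there is a convergent expansion $(K_j)$ of order $m$ such that, near this point,
\[
u\equiv\sum_jt^jK_j+\sum_{[\bfa]\le m}t^{m-[\bfa]}c_\bfa(x)\,\delta^{(\bfa)}(\xi).
\]
The $c_\bfa$ are smooth, and they vanish unless $m\in\NN$. If $u$ is an analytic family, they are analytic, and the second sum can be absorbed in the first.
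\end{proposition}

\begin{proof}
Expand $f=\alpha_{2*}u-2^mu$ in monomials $f_{j\bfa}(x)t^j\xi^\bfa$. By (T2), each monomial is an eigenvector of $\alpha_{2*}$, with eigenvalue $2^{j-[\bfa]-d_H}$. Let $f_0$ be the sum of those with eigenvalue $2^m$. The other eigenvalues stay a fixed distance from $2^m$, so termwise division gives an analytic $g$ with $\alpha_{2*}g-2^mg=f-f_0$. Put
\[
q=-\frac{2^{-m}f_0}{\log2}=\sum_j t^jq_j,\qquad v=u-g-q\log|\xi| .
\]
Then $\alpha_{2*}v=2^mv$, and $\alpha_{3*}v-3^mv$ is analytic.

Let $k_j$ be the $j$th Taylor coefficient of $v$ at $t=0$, and put $D_\lambda k=\lambda^{-d_j}k\circ\delta_\lambda$. We have $D_2k_j=k_j$ near $\xi=0$, so $k_j$ extends to $\RR^n$ with this invariance. The difference $c=D_3k_j-k_j$ is analytic at $0$ and $D_2$-invariant. It is thus a homogeneous polynomial of degree $d_j$, and $D_3^Nk_j=k_j+Nc$. But $D_\lambda k_j$ is continuous and periodic in $\log\lambda$, hence bounded. So $c=0$. As $2$ and $3$ generate a dense subgroup of $\RR_+^\times$, $k_j$ is homogeneous.

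The function $v$ is analytic near $\{x_0\}\times\{\eps/2\le|\xi|\le\eps\}\times\{0\}$ for small $\eps$. Cauchy's inequalities give the bounds of Definition \ref{def:expansion}(2), and $v=\sum t^jk_j$ near this set. By the invariance of $v$, this equality holds for all small $t$ and all small $\xi\neq0$.

Let $k_j^\circ$ be the Hadamard finite part of the function $k_j|_{\xi\neq0}$. It is holomorphic in $x$. It is homogeneous, because a homogeneous extension exists (compare \cite[\S3.2]{Hor}). Therefore
\[
v-\sum_jt^jk_j^\circ=\sum_\bfa c_\bfa(x,t)\,\delta^{(\bfa)}(\xi),
\]
a finite sum with smooth coefficients satisfying $c_\bfa(x,2t)=2^{m-[\bfa]}c_\bfa(x,t)$. A smooth function with this property is a monomial in $t$ of degree $m-[\bfa]$. If $u$ is an analytic family, so is this finite sum, and integrating it against $\xi^\bfa$ shows that $c_\bfa$ is analytic.
\end{proof}

\subsection{Characterization of the kernels}

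\begin{theorem}\label{thm:char}
For a kernel $P$ on $M\times M$, the following are equivalent.
\begin{enumerate}
\item $P\in\Pan^m(M)$.
\item $P=\PP|_{t=1}$ for some $\PP\in\Ean(\TTHM)$ whose cocycle is analytic for $\lambda=2,3$.
\item $P$ is analytic off the diagonal, and near each point of the diagonal $P\equiv\sum_jK_j$ for a convergent expansion of order $m$.
\end{enumerate}
The family $\PP$ is determined by $P$ modulo analytic densities.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). The set $\sing(\PP)$ is invariant under $\alpha_2$. If $\gamma$ is not a unit, then $\alpha_2^N\gamma$ leaves every compact set as $N\to\infty$, while its range stays in a compact set. So $\PP$ is analytic off the units, and Proposition \ref{prop:normal} applies. On the slice $t=2^{-N}$ we have $\PP_t\equiv t^mP$. Taking $N$ large and using (T3) gives $P\equiv\sum K_j$.

Next we prove uniqueness, in a local form. Suppose that a family $u$ as in (2) is defined near the units over an open subset of $M$, and that $u|_{t=1}$ is analytic. Its expansion then has an analytic sum. By uniqueness of asymptotic expansions, all the $q_j$ vanish and all the $k_j$ are polynomials. So $u$ is analytic at the units with $t=0$, and by zooming it is analytic at all units.

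Finally assume (3). In each chart, \eqref{eq:series} is a family defined near the units, with analytic cocycle, which restricts to $P$ at $t=1$ up to an analytic kernel. By uniqueness, these families agree on overlaps modulo analytic densities. They define a global section of the sheaf of distributions modulo analytic densities, supported on the units. By the Cartan--Grauert theorem, this section is represented by a distribution $\PP$ on $\TTHM$. By the same theorem we can add an analytic density so that $\PP|_{t=1}=P$.
\end{proof}

\begin{remark}
One scale does not suffice. On $\RR^n$, for $m<0$, the constant family $\|\xi\|^{-m-n+2\pi i/\log2}$ has zero cocycle at $\lambda=2$, but is not classical of order $m$. On the other hand, Proposition \ref{prop:normal} shows that for $m\notin\NN$ it is enough to assume that $\PP$ is a smooth family, with $r$-proper analytic singular support and analytic cocycle.
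\end{remark}

\subsection{Algebra structure}

Put $p_0=(x_0,0)$ and $\cA=\cA_{p_0}$. The zoom action fixes $p_0$, so it acts on $\cA$ by automorphisms. Let
\[
\cA^m=\{u\in\cA:\ \alpha_{\lambda*}u=\lambda^mu\text{ for all }\lambda>0\}.
\]
By Proposition \ref{prop:normal} and the uniqueness just proved, $P\mapsto\PP$ identifies the germs at $x_0$ of kernels in $\Pan^m$, modulo analytic germs, with $\cA^m$. The inverse map is $\PP\mapsto t^{-m}\PP_t$ for small $t>0$.

Convolution commutes with restriction to a slice, and $\cA^m*\cA^{m'}\subseteq\cA^{m+m'}$. Restricting to small $t>0$ shows that the calculus is closed under composition. Restricting to $t=0$ shows that the cosymbol $\PP_0\equiv K_0$ is multiplicative. This completes the proof of Theorem \ref{thm:filtered}.

\section{Comparison with the classical analytic calculus}\label{sec:classical}

Let the filtration be trivial. We use a coordinate frame, so that $y=x-\xi$, and we take $|\xi|=\|\xi\|$.

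A \emph{classical analytic symbol} of order $m$ is a sequence $a_j(x,\eta)$, homogeneous of degree $m-j$ in $\eta$. The $a_j$ are required to be holomorphic and bounded by $C^{j+1}j!$ on a fixed complex neighbourhood of $\{x_0\}\times S^{n-1}$. A kernel is \emph{classical analytic} if it is analytic off the diagonal and, locally,
\begin{equation}\label{eq:BK}
P(x,x-\xi)\equiv(2\pi)^{-n}\sum_j\int_{\|\eta\|>B(j+1)}e^{i\xi\cdot\eta}a_j(x,\eta)\,d\eta
\end{equation}
for such a symbol and large $B$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that \eqref{eq:BK} is equivalent to condition (3) of Theorem \ref{thm:char}. Let $K_j$ be the inverse Fourier transform of the finite part of $a_j$.

\emph{Step 1: the bounds correspond.} For a spherical harmonic $Y$ of degree $l$, Bochner's formula \cite[Ch.~IV]{SW}, continued in $\sigma$, gives the inverse Fourier transform of $\|\eta\|^\sigma Y$ as
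\begin{equation}\label{eq:bochner}
i^l\pi^{-n/2}2^\sigma\,\frac{\Gamma((l+n+\sigma)/2)}{\Gamma((l-\sigma)/2)}\,\|\xi\|^{-n-\sigma}Y .
\end{equation}
Let $\gamma_{jl}$ be the quotient of Gamma functions at $\sigma=m-j$, replaced by its residue if there is a pole. We claim that for every $\eps>0$ there is $C$ such that, for large $j$ and all $l$,
\begin{equation}\label{eq:gamma}
C^{-j-1}e^{-\eps l}\le j!\,|\gamma_{jl}|\le C^{j+1}e^{\eps l}.
\end{equation}
Put $b=(l+n+m-j)/2$. Then $\Gamma(b+j)=\Gamma(b)\prod_{i<j}(b+i)$, and $\Gamma(b+j)/\Gamma((l-m+j)/2)$ is comparable to $(l+j)^{m+n/2}$. The factors $b+i$ are spaced by one and lie in a fixed discrete set. So the product of the nonzero ones has modulus at least $C^{-j-1}j!$. It is at most $(|b|+j+1)^j\le C^{j+1}j!\,e^{\eps l}$. This proves \eqref{eq:gamma}.

Holomorphic bounds near the sphere are equivalent to exponential decay of the spherical harmonic components, with a corresponding loss in the size of the neighbourhood. So \eqref{eq:gamma} turns the bound $C^{j+1}j!$ on $a_j$ into the bound $C^{j+1}$ on $K_j$, and conversely.

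The poles occur exactly when $\|\xi\|^{d_j}Y$ is a polynomial. There the finite part of \eqref{eq:bochner} is a logarithmic term plus a polynomial. The logarithmic terms make up $q_j\log|\xi|$. The polynomials obey the same upper bound, by Cauchy's formula around the pole, so their sum over $j$ is analytic. In the converse direction we discard the corresponding polynomial components of the $k_j$, whose sum is likewise analytic.

For the finitely many remaining $j$ no uniformity is needed, and \eqref{eq:bochner} gives the same correspondence. The zeros of \eqref{eq:bochner} match polynomial symbols with derivatives of $\delta$.

\emph{Step 2: the sums agree.} Put $B_j=B(j+1)$. The difference between $K_j$ and the $j$th term of \eqref{eq:BK} is the finite part of the integral over $\|\eta\|<B_j$. Expand $e^{i\xi\cdot\eta}$ in its Taylor series and integrate radially. For complex $\xi$, the result is bounded by
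\[
C^{j+1}j!\,B_j^{\,m+n-j}(\log B_j)\,e^{B_j\|\xi\|}.
\]
These bounds are summable if $B$ is large and $\|\xi\|<1/B$. So the right side of \eqref{eq:BK} is $\sum K_j$ modulo an analytic function.
\end{proof}

\section{$H$-ellipticity and parametrices}\label{sec:par}

In this section the osculating group $G=G_{x_0}$ has Lie algebra $\fg_w\oplus\fg_{2w}$ of M\'etivier type. We write $\xi=(\xi',\xi'')$ accordingly, and put
\[
\nu(\xi)=|\xi|^w\asymp\|\xi'\|+\|\xi''\|^{1/2}.
\]

\subsection{Reduction to small perturbations}\label{sec:reduction}

We recall some standard facts \cite{CGGP,DH}. A smooth cosymbol of order $m$ on $G$ has a representative $k+q\log|\xi|$, where $k$ is homogeneous and smooth away from $0$. The distribution $k$ is given by a smooth function on the sphere, subject to finitely many moment conditions, and finitely many coefficients of derivatives of $\delta$. Convolution is continuous in the resulting Fr\'echet topology. In order zero the representative is unique, and has the form $c\delta+\mathrm{p.v.}\,k$, with $k$ of mean zero on the sphere.

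Cosymbols that are analytic away from $0$ are dense, because analytic functions are dense in each closed subspace of finite codimension in $C^\infty(\{|\xi|=1\})$.

\begin{proposition}\label{prop:small}
There is a neighbourhood $\cN$ of $0$ in the space of smooth cosymbols of order zero on $G$ with the following property. If $\LL\in\cA^0$ has its cosymbol at $x_0$ in $\cN$, then $\II-\LL$ has a left inverse in $\cA$.
\end{proposition}

The smallness required here is in the smooth topology only. The analytic bounds of $\LL$ are arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:parametrix}, (1)$\Rightarrow$(2)]
Approximate the inverse cosymbol at $x_0$ by an analytic one. Regard the approximation as a kernel independent of $x$ in our chart. This gives $\bA\in\cA^{-m}$ with $\bA*\PP=\II-\LL$, where the cosymbol of $\LL$ at $x_0$ is as small as we like.

Transposition with respect to an analytic volume form is an anti-automorphism of $\cA$. It commutes with the zoom action and acts on cosymbols by $\xi\mapsto-\xi$. Applying Proposition \ref{prop:small} to $\LL$ and to its transpose, we see that $\II-\LL$ is invertible in $\cA$. Its inverse is zoom-invariant, so it lies in $\cA^0$. Hence $(\II-\LL)^{-1}*\bA\in\cA^{-m}$ is a left inverse of $\PP$. The same argument for the transpose of $\PP$ gives a right inverse.
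\end{proof}

The rest of this section proves Proposition \ref{prop:small}. We sum a Neumann series in a wave packet representation. The packets are moved with the parameter $p$ so that they follow the characteristic set. This makes the series converge for complex $p$.

\subsection{The operators on the fibres}

Let $D=\{\|z\|\le3\}$. Fix $a>3$ so large that $\|\xi\|\ge a/2$ implies both $\nu(\xi)\geq3$ and $\|z\cdot_{p_0}\xi\|\ge3$ for all $z\in D$. Represent $\LL$ by its series \eqref{eq:series}, restricted to $\|\xi\|\le a$. For $p$ near $p_0$ and $z\in D$, put
\[
(L_p\varphi)(z)=\int_{\|\xi\|\le a}\LL(s(p,z),\xi)\,\varphi(z\cdot_p\xi)\,d\xi .
\]
Then $\ip{(u*\LL)_p,\varphi}=\ip{u_p,L_p\varphi}$ for families $u$ supported in $D$.

Let $A_p(z)$ be the differential of $\xi\mapsto z\cdot_p\xi$ at $0$, and put
\[
\Theta_p(y,\theta)=A_p(y)^T\theta=(\Theta_p',\Theta_p'').
\]
The law $z\cdot_{p_0}\xi$ is affine in $\xi$. So for complex $p$ with $|p-p_0|\le\eps$, and bounded $z,\xi$,
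\begin{equation}\label{eq:affine}
z\cdot_p\xi=z+A_p(z)\xi+O(\eps\|\xi\|^2).
\end{equation}

\subsection{Deformations of phase space}

Let $W=\{\omega=(q,\eta)\in\RR^{2n}:\|q\|\le1,\ \eta\ne0\}$. Let $J_p$ be the matrix of Poisson brackets of the components of $\Theta_p'$. At $p_0$ it is, up to sign, the matrix of the form $\Theta''([\cdot,\cdot])$ on $\fg_w$. The M\'etivier condition says that $J_{p_0}$ is invertible where $\Theta'_{p_0}=0$. Hence $J_p^TJ_p+(\Theta_p')^2$ is invertible near $W$ for $p$ near $p_0$.

For a vector $f$ of analytic functions, homogeneous of degree one in $\theta$, put
\[
N_p(f)=-\big(J_p(J_p^TJ_p+(\Theta'_p)^2)^{-1}f\big)\cdot\Theta_p' .
\]
This function is homogeneous of degree one, and $\{N_p(f),\Theta_p'\}+f$ lies in the ideal generated by the components of $\Theta_p'$.

Let $p(u)=p_0+u(p-p_0)$, and let $\kappa_p$ be the flow from $u=0$ to $u=1$ of the Hamiltonian $N_{p(u)}(\partial_u\Theta'_{p(u)})$. It depends holomorphically on $p$. Along this flow, $\Theta'_{p(u)}$ satisfies a homogeneous linear differential equation with coefficients $O(|p-p_0|)$.

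We need a second deformation. Fix a real $p_1$ near $p_0$ and a real $\zeta_0$ with $0<\|\zeta_0\|<1/2$. Let $y_1(\omega)$ be the base point of $\kappa_{p_1}\omega$, and put
\begin{align*}
F&=(1-q^2)^3\,\big(y_1\cdot\zeta_0-\tfrac12\zeta_0^2\big)\,\|\eta\|,\\
\Phi&=F+N_{p_0}(\{F,\Theta_{p_0}'\})+C_0F\,(\Theta_{p_0}')^2/\eta^2 .
\end{align*}
The bracket $\{\Phi,\Theta_{p_0}'\}$ lies in the ideal generated by $\Theta_{p_0}'$. The function $\Phi$ is divisible by $(1-q^2)^2$, so its real Hamiltonian flow preserves $W$. The middle term of $\Phi$ is $O(\|\Theta'_{p_0}\|)$. So for large $C_0$,
\begin{equation}\label{eq:signs}
\Phi<0\ \text{ where }y_1=0,\qquad \Phi>0\ \text{ where }y_1=\zeta_0 .
\end{equation}

Put $\kappa=\kappa_{p,\tau}=\kappa_p\circ\exp(\tau H_\Phi)$. Given $\eps>0$, the following hold when $p-p_0$ is small, independently of $\Phi$, and $\tau\in\CC$ is small, depending on $\Phi$.
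\begin{itemize}
\item[(K1)] The map $\kappa$ is homogeneous, is holomorphic in $(p,\tau)$ and preserves the canonical one-form. It is $\eps$-close to the identity in $C^2$ near $\|\eta\|=1$.
\item[(K2)] $\|\Theta_p'(\kappa\omega)-\Theta_{p_0}'(\omega)\|\le\eps\|\Theta'_{p_0}(\omega)\|$ for $\omega\in W$.
\item[(K3)] For real $(p,\tau)$, the map $\kappa$ is real and preserves volume. The set $W_p=\kappa(W)$ does not depend on $\tau$.
\end{itemize}

\subsection{Wave packets}

For $\rho=(y,\theta)$ near the real domain, put $\mu=(\theta^2)^{1/2}$ and
\begin{align*}
e_\rho(z)&=\mu^{n/4}e^{i\theta\cdot(z-y)-\mu(z-y)^2},\\
\tilde e_\rho(z)&=c_n\mu^{n/4}\big(1-i(z-y)\cdot\theta/\mu\big)e^{-i\theta\cdot(z-y)-\mu(z-y)^2},
\end{align*}
where $c_n=(2\pi)^{-n}(2/\pi)^{n/2}$. Then
\begin{equation}\label{eq:resolution}
\delta(z-\zeta)=\int_{\RR^{2n}}e_\rho(z)\,\tilde e_\rho(\zeta)\,d\rho .
\end{equation}
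Indeed, integrating in $y$ leaves Fourier's formula for $\delta(z-\zeta)$ on the contour $\theta+\frac i2\|\theta\|(z-\zeta)$; compare \cite[\S9.6]{Hor}.

For $\omega_i=(q_i,\eta_i)\in W$, put
\[
N=\|\eta_1\|+\|\eta_2\|,\qquad \Delta^2=\|q_1-q_2\|^2+\|\eta_1-\eta_2\|^2/N^2 .
\]

\begin{lemma}\label{lem:key}
If $\eps$ is small enough, depending on $\LL$, then uniformly in the complex parameters $(p,\tau)$,
\[
\Big|\int_D\tilde e_{\kappa\omega_1}\;L_pe_{\kappa\omega_2}\,dz\Big|\le Ce^{-cN\Delta^2}.
\]
\end{lemma}

\begin{proof}
In the estimates, $\mu$ stands for $|\mu|$.

\emph{Step 1: the action of $L_p$ on a packet.} Let $\rho=(y,\theta)=\kappa\omega$, and let $z$ lie in a small complex neighbourhood of $D$. Put $X=\|\re(z-y)\|$ and $Y=\|\im(z-y)\|$. We claim that
\begin{equation}\label{eq:step1}
|L_pe_\rho(z)|\le C\mu^{n/4}\exp\big(-\im(\theta\cdot(z-y))-c\mu X^2+C\mu Y^2\big).
\end{equation}

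Write $\Theta=\Theta_p(z,\theta)$, so that $\|\re\Theta\|\asymp\mu$. By (K2), the vector $\Theta_p'(y,\theta)$ has imaginary part at most $C\eps$ times its real part. Passing from $y$ to $z$ gives
\begin{equation}\label{eq:imag}
\|\im\Theta'\|\le C\eps\|\re\Theta'\|+C\mu(\eps X+Y),\qquad \|\im\Theta''\|\le C\mu(\eps+Y).
\end{equation}

Put $\Lambda=1+\|\Theta'\|+\mu^{1/2}+\mu(X+Y)$. Let $o',o''$ be the unit vectors in the directions of $\re\Theta',\re\Theta''$, or zero if those vectors vanish. Move the $\xi$-integration to the contour
\[
\xi=v+i\gamma\psi(v)\,(\nu o',\nu^2o''),\qquad \nu=\nu(v),\quad \|v\|\le a .
\]
Here $\gamma>0$ is small and $0\le\psi\le1$. We take $\psi=0$ where $\nu\le1/\Lambda$ or $\|v\|=a$, and $\psi=1$ where $\nu\ge2/\Lambda$ and $\|v\|\le a/2$, with dilation-invariant bounds on its derivatives. The contour lies in the domain of holomorphy of $\LL$. Its Jacobian is bounded, and $|\LL|\le C|v|^{-d_H}$ on it.

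Let $\varphi(\xi)=e_\rho(z\cdot_p\xi)$. Where $\nu\le2/\Lambda$, we have
\[
|\varphi(\xi)-\varphi(0)|\le C\Lambda\nu\,|\varphi(0)|.
\]
The leading term of $\LL$ is a multiple of $\delta$ plus a principal value of mean zero, and the remaining terms are integrable. So this region contributes at most $C|e_\rho(z)|$, which satisfies \eqref{eq:step1}.

Elsewhere, write $|\varphi(\xi)|=\mu^{n/4}\exp(-\im(\theta\cdot(z-y))+\mathcal{E})$. We have $\|\im(z\cdot_p\xi-y)\|\le C(Y+\gamma\nu)$ for $\eps\le\gamma$. By \eqref{eq:affine} and \eqref{eq:imag},
\begin{multline*}
\mathcal{E}\le-\gamma\psi\big(\nu\|\re\Theta'\|+\nu^2\|\re\Theta''\|\big)-\tfrac12\mu\|\re(z\cdot_p\xi-y)\|^2\\
+C\eps\nu\|\re\Theta'\|+C\mu\big(\eps\nu X+\nu Y+Y^2+(\eps+\gamma^2)\nu^2\big).
\end{multline*}
As $\nu$ is bounded, the first bracket is at least $c(\nu\|\re\Theta'\|+\mu\nu^2)$. Also $X\le\|\re(z\cdot_p\xi-y)\|+C\nu$. Fix $\gamma$ small, and then take $\eps$ much smaller. Where $\psi=1$ we obtain
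\[
\mathcal{E}\le-c\big(\nu\|\re\Theta'\|+\mu\nu^2+\mu X^2\big)+C\mu Y^2 .
\]
Where $\|v\|\ge a/2$ we have $\|\re(z\cdot_p\xi-y)\|\ge1$, so the Gaussian term alone gives the same inequality.

It remains to integrate $e^{-c(\nu\|\re\Theta'\|+\mu\nu^2)}$ against $d\nu/\nu$ over $2/\Lambda\le\nu\le C$. The result is at most
\[
C+C\log\frac{\Lambda}{1+\|\re\Theta'\|+\mu^{1/2}}\le C\big(1+\mu^{1/2}(X+Y)\big).
\]
This factor is absorbed by the exponential, which proves \eqref{eq:step1}.

\emph{Step 2: the integral in $z$.} Write $\kappa\omega_i=(y_i,\theta_i)$. By (K1),
\begin{gather*}
y_1-y_2=q_1-q_2+O(\eps\Delta),\qquad \theta_1-\theta_2=\eta_1-\eta_2+O(\eps N\Delta),\\
\im\big(\theta_2\cdot(y_2-y_1)\big)=O(\eps N\Delta^2).
\end{gather*}
For the last estimate, note that $\theta_2\cdot(y_2-y_1)-\eta_2\cdot(q_2-q_1)$ vanishes to second order on the diagonal, since $\kappa$ preserves the canonical one-form. All three estimates are immediate when $\Delta$ is not small.

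Move the integration to the contour
\[
z=v+i\psi(v)\big(\im y_1+\gamma'(\eta_2-\eta_1)/N\big),\qquad v\in D,
\]
where now $\psi=1$ on $\|v\|\le2$ and $\psi=0$ on $\partial D$. Put $X_i=\|\re(z-y_i)\|$. The oscillatory factors contribute to the exponent the imaginary part of
\[
(\theta_1-\theta_2)\cdot(z-y_1)+\theta_2\cdot(y_2-y_1).
\]
Where $\psi=1$, this contribution is at most $-\gamma'\|\eta_1-\eta_2\|^2/N+C\eps N\Delta(\Delta+X_1)$. By \eqref{eq:step1}, the Gaussian factors contribute at most
\[
-c\big(\|\eta_1\|X_1^2+\|\eta_2\|X_2^2\big)+C\gamma'^2\|\eta_1-\eta_2\|^2/N+C\eps^2N\Delta^2 .
\]
Moreover,
\[
\|\eta_1\|X_1^2+\|\eta_2\|X_2^2+\|\eta_1-\eta_2\|^2/N\ge cN(X_1^2+\Delta^2).
\]
If $\|\eta_1\|$ and $\|\eta_2\|$ are comparable, this follows from the triangle inequality. Otherwise the last term on the left is at least $cN$.

Fix $\gamma'$ small, and then take $\eps$ much smaller. The total exponent is then at most $-cN(X_1^2+\Delta^2)$. Where $\psi\ne1$ we have $X_1,X_2\ge1/2$, and the same bound follows from the Gaussian factors. Finally, the integral of $e^{-cNX_1^2}$ cancels the prefactor, which is $O(N^{n/2})$.
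\end{proof}

\subsection{Construction of the inverse}

Define
\[
(T\varphi)(\omega)=\int_D\tilde e_{\kappa\omega}\,\varphi\,dz,\qquad Ef=\int_Wf(\omega)\,e_{\kappa\omega}\,d\omega .
\]
Let $B=B_{p,\tau}$ be the operator on $L^2(W)$ whose kernel is the integral in Lemma \ref{lem:key}. For real parameters, $B=TL_pE$. Since $\int_We^{-cN\Delta^2}d\omega_2\le C$, Schur's test shows that $B$ is uniformly bounded. It is therefore norm-holomorphic in $(p,\tau)$.

At $(p,\tau)=(p_0,0)$, the operators $T$ and $E$ do not depend on $\LL$. By Plancherel's theorem they are bounded between $L^2(W)$ and $L^2$ of a ball. The operator $L_{p_0}$ is a truncated convolution with the cosymbol of $\LL$. By the Knapp--Stein theorem \cite{KS}, its $L^2$ norm is bounded by a continuous seminorm of that cosymbol. We choose $\cN$ so that $\|B_{p_0,0}\|\le1/8$.

Let $\cH^{\pm}$ be the $L^2$ spaces on $W$ with weights $\varpi^{\pm2}$, where $\varpi=(R+\|\eta\|)^{n+2}$. We have
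\[
|\varpi(\omega_1)/\varpi(\omega_2)-1|\le CR^{-1/2}e^{cN\Delta^2/2}.
\]
So for large $R$, Schur's test gives $\|B_{p_0,0}\|\le1/4$ on $\cH^+$. By continuity, $\|B_{p,\tau}\|\le1/2$ on $\cH^+$ for $p$ in a fixed complex neighbourhood of $p_0$, and for $\tau$ small depending on $\Phi$.

Let the parameters be real. Then $E$ maps $\cH^+$ to $C^1$, and integration by parts shows that $T$ maps $C^\infty(D)$ to $\cH^+$. Put $S_p=E(1-B)^{-1}T$ and
\begin{equation}\label{eq:S}
\ip{\bS_p,\varphi}=(S_p\varphi)(0)=\int_We_{\kappa\omega}(0)\,\big[(1-B)^{-1}T\varphi\big](\omega)\,d\omega .
\end{equation}
This is a continuous family of distributions supported in $D$. By (K3), changing the real parameter $\tau$ amounts to a volume-preserving change of variables in $W$. So \eqref{eq:S} does not depend on $\tau$ or $\Phi$. We now show that $\bS$ is the required left inverse.

\subsubsection*{Complex values of $\tau$}
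Let $p$ be real and near $p_1$, and let $\tau=\tau_1+i\tau_2$ with $\tau_2\ge0$. Let $y_0$ be the base point of $\kappa_{p,\tau_1}\omega$. Euler's identity and (K1) give $\theta\cdot\partial_\tau y=\Phi(\omega)$. Taylor expansion in $\tau_2$ then gives, for bounded real $z$,
\begin{align*}
|e_{\kappa\omega}(z)|&\le C\mu^{n/4}\exp\big(\tau_2\Phi(\omega)-c\mu\|z-y_0\|^2+C\mu\tau_2^2\big),\\
|\tilde e_{\kappa\omega}(z)|&\le C\mu^{n/4}\exp\big(-\tau_2\Phi(\omega)-c\mu\|z-y_0\|^2+C\mu\tau_2^2\big).
\end{align*}
By \eqref{eq:signs} and compactness, for small $\tau$ and for $\zeta$ near $\zeta_0$,
\begin{equation}\label{eq:decay}
|e_{\kappa\omega}(0)|+|\tilde e_{\kappa\omega}(\zeta)|\le C\mu^{n/4}e^{-c\tau_2\mu}.
\end{equation}

We consider two kinds of test function.
\begin{itemize}
\item[(i)] $\varphi$ is smooth and supported near $\zeta_0$. By \eqref{eq:decay} and integration by parts, $T\varphi$ is rapidly decreasing, uniformly for $\tau_2\ge0$.
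\item[(ii)] $\varphi$ is bounded and holomorphic on a complex neighbourhood $\cU$ of $D$. Shift the contour by $-i\gamma\psi\eta/\|\eta\|$, with $\psi$ as in Step 2 above. This gives $|T\varphi|\le Ce^{-c\mu}\sup_\cU|\varphi|$ for all complex $(p,\tau)$ close enough to $(p_0,0)$, depending on $\cU$. In this case we take $p_1=p_0$.
\end{itemize}
In both cases, the function $\omega\mapsto e_{\kappa\omega}(0)$ in $\cH^-$ and the function $T\varphi$ in $\cH^+$ are holomorphic in $\tau$ for $\tau_2>0$, and continuous up to $\tau_2=0$. So the same is true of the right side of \eqref{eq:S}. It is constant for real $\tau$, hence constant by Schwarz reflection. We may therefore compute \eqref{eq:S} at a fixed $\tau=i\tau_2$ with $\tau_2>0$.

\subsubsection*{Analyticity off the units}
At this value of $\tau$, the exponential decay \eqref{eq:decay} persists for complex $(p,\zeta)$ near $(p_1,\zeta_0)$. By case (i), $\bS$ is given there by
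\[
\int_We_{\kappa\omega}(0)\,\big[(1-B)^{-1}\tilde e_{\kappa(\cdot)}(\zeta)\big](\omega)\,d\omega ,
\]
which is holomorphic in $(p,\zeta)$. As $p_1$ and $\zeta_0$ were arbitrary, $\bS$ is analytic for $p$ near $p_0$ and $0<\|\zeta\|<1/2$.

\subsubsection*{Transversality}
In case (ii), the same formula shows that
\begin{equation}\label{eq:hol}
\begin{gathered}
\ip{\bS_p,\varphi}\text{ extends holomorphically to a neighbourhood of }p_0\\
\text{depending only on }\cU,\text{ with bound }C\sup\nolimits_\cU|\varphi| .
\end{gathered}
\end{equation}
By Lemma \ref{lem:families}(2) and (T4), $\bS$ is transverse for $p$ near $p_0$. So it defines an element of $\cA$.

\subsubsection*{The equation}
The representatives $\bS$ and $\LL$ are compatible. Indeed, $\bS$ is supported in $D$, while $\LL$ is singular only at $\xi=0$ and $\|\xi\|=a>3$.

Take real $p$ and $\tau=0$, and put $\Pi=ET$. Then $S_p(1-L_p\Pi)=\Pi$. For $\varphi$ supported near $0$, formula \eqref{eq:resolution} gives
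\[
(1-\Pi)\varphi=\int h_p(\cdot,\zeta)\varphi(\zeta)\,d\zeta,\qquad h_p(z,\zeta)=\int_{\rho\notin W_p}e_\rho(z)\tilde e_\rho(\zeta)\,d\rho .
\]
By the implicit function theorem, the complement of $W_p$ has the form $\|y\|>\varrho(p,y/\|y\|,\theta/\|\theta\|)$, with $\varrho$ analytic and close to $1$. On this set, $\tilde e_\rho(\zeta)$ carries a factor $e^{-c\mu\|y\|^2}$. Using polar coordinates in $y$, we see that $h_p(z,\zeta)$ is holomorphic for $p$ near $p_0$, $\zeta$ near $0$, and $z$ near any given real ball. Now
\[
\ip{\bS_p,\varphi-L_p\varphi}=\varphi(0)-\int\big(h_p(0,\zeta)+\ip{\bS_p,L_ph_p(\cdot,\zeta)}\big)\varphi(\zeta)\,d\zeta .
\]
The function $L_ph_p(\cdot,\zeta)$ is holomorphic on a fixed neighbourhood of $D$, and is holomorphic in $(p,\zeta)$. So the expression in brackets is analytic, by \eqref{eq:hol}. Thus $\bS*(\II-\LL)=\II$ in $\cA$, and Proposition \ref{prop:small} is proved. \qed

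\section{Failure of the parametrix theorem}\label{sec:fail}

Suppose now that the Lie algebra $\fg$ of $G=G_{x_0}$ is not of M\'etivier type. Let $w$ be its least weight. We construct $H$-elliptic operators of order zero with no parametrix in the analytic calculus.

\subsection{A line of representations}

\begin{lemma}\label{lem:radical}
There are a weight $w'>w$, a nonzero $\beta\in\fg_{w'}^*$ and a nonzero $X\in\fg_w$ with $\beta([X,\fg])=0$.
\end{lemma}

\begin{proof}
Here $\beta$ is extended by zero to the other layers. If some nonzero $\beta\in\fg_{2w}^*$ gives a degenerate form on $\fg_w$, take $X$ in its kernel.

Otherwise, for each nonzero $X\in\fg_w$, the map $\mathrm{ad}_X:\fg_w\to\fg_{2w}$ is onto and kills $X$. So $\dim\fg_{2w}<\dim\fg_w$. Let $w'$ be the least weight other than $w$ and $2w$. Then $\fg_{w'-w}$ is zero or equals $\fg_{2w}$. For any nonzero $\beta\in\fg^*_{w'}$, the pairing $\beta([\cdot,\cdot])$ on $\fg_w\times\fg_{w'-w}$ therefore has a nonzero left kernel.
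\end{proof}

Let $\pi$ be the irreducible unitary representation attached to the coadjoint orbit $\cO$ of $\beta$. Choose $Z\in\fg_{w'}$ with $\beta(Z)=1$, and $\ell\in\fg_w^*$ with $\ell(X)=1$. The layers above $w'$ act trivially in $\pi$, and $Z$ is central modulo these layers. So in exponential coordinates
\begin{equation}\label{eq:central}
\pi(\xi+uZ)=e^{iu}\pi(\xi).
\end{equation}
The function $\ell$ is a homomorphism $G\to\RR$. For real $\zeta$, put $\pi_\zeta=e^{i\zeta\ell}\pi$. This representation has orbit $\cO+\zeta\ell$.

\begin{lemma}\label{lem:RL}
For $f\in L^1(G)$, we have $\|\pi_\zeta(f)\|\to0$ as $\zeta\to\pm\infty$.
\end{lemma}

\begin{proof}
The group $G\times\RR$ acts on $\fg^*$ by unipotent affine maps, through the coadjoint action and translation by multiples of $\ell$. Such actions have closed orbits and connected stabilizers \cite[\S3.1]{CG}. If $\mathrm{ad}_Y^*\beta+\zeta\ell=0$, evaluation at $X$ gives $\zeta=0$. So $\zeta$ is a well-defined continuous function on the closed orbit $\cO+\RR\ell$. Hence $\cO+\zeta\ell$ leaves every bounded set as $\zeta\to\pm\infty$.

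The set of irreducible representations in which $f$ has norm at least $\eps$ is quasi-compact \cite[3.3.7]{Dix}. The Kirillov correspondence is a homeomorphism \cite{Bro}, so the orbits of these representations all meet one bounded set.
\end{proof}

A smooth cosymbol $k$ of order zero acts as a bounded operator on $L^2(G)$. For real $\zeta$ it defines a bounded operator $\pi_\zeta(k)$, the limit of its smooth truncations at infinity, and this assignment respects products \cite{CGGP}.

\begin{lemma}\label{lem:entire}
If $k$ is analytic away from $0$, then $\pi_\zeta(k)$ extends to an entire function of $\zeta$, with values in the bounded operators.
\end{lemma}

\begin{proof}
Let $\chi$ be a compactly supported cut-off equal to $1$ near $0$. Write $\xi=\xi^\perp+uZ$, with $\xi^\perp$ in a graded complement of $\RR Z$. By \eqref{eq:central},
\[
\pi_\zeta((1-\chi)k)=\int e^{i\zeta\ell(\xi^\perp)}\pi(\xi^\perp)\Big(\int((1-\chi)k)(\xi^\perp+uZ)\,e^{iu}\,du\Big)d\xi^\perp .
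\]
The inner integral converges absolutely, since $d_H>w'$. For large $\xi^\perp$ we can shift $u$ by $ic|\xi^\perp|^{w'}$, so the inner integral is $O(e^{-c|\xi^\perp|^{w'}})$. Since $|\ell(\xi^\perp)|\le C|\xi^\perp|^w$ and $w<w'$, the expression is entire in $\zeta$.

It follows that $\pi(\chi k)$ is bounded. The remaining term $\pi((e^{i\zeta\ell}-1)\chi k)$ is entire, because its argument is an entire function with values in $L^1(G)$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:parametrix}, (2)$\Rightarrow$(1)]
Let $g$ be a real even function, smooth away from $0$ and homogeneous of degree $w'-d_H$. Then $k=\partial_Zg$ is a cosymbol of order zero. With a real even cut-off $\chi$, put
\[
g^\flat=\chi g-\partial_Z^2((1-\chi)g)\in L^1(G).
\]
Integrating by parts with \eqref{eq:central} gives $\pi_\zeta(k)=-i\pi_\zeta(g^\flat)$ for real $\zeta$, and $\pi_\zeta(g^\flat)$ is self-adjoint.

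We can arrange that $\pi(g^\flat)\ne0$. Take a real $h\in C_c^\infty(G)$ with $\int h=1$, and put
\[
g=\int_0^\infty \lambda^{w'}\delta_{\lambda*}(h^**h)\,\frac{d\lambda}\lambda .
\]
This converges away from $0$, since $w'<d_H$. The operator $\pi(g^\flat)$ is the integral of the positive operators $\lambda^{w'}\pi(\delta_{\lambda*}h)^*\pi(\delta_{\lambda*}h)$, which are nonzero for small $\lambda$. The map $g\mapsto g^\flat$ is continuous from $C^2$ of the sphere to $L^1(G)$. So after approximation we may assume that $g$ is also analytic away from $0$.

Let $\varrho(\zeta)$ be the spectral radius of $\pi_\zeta(k)$, for $\zeta\in\CC$. Then $\varrho(0)>0$, and Lemma \ref{lem:RL} shows that $\varrho(\zeta)\to0$ along the real axis. By Vesentini's theorem \cite{Ves}, the spectral radius of a holomorphic operator-valued function is subharmonic. A bounded subharmonic function on $\CC$ is constant, so $\varrho$ is unbounded.

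Let $K\in\Pan^0$ have kernel $k(\xi)$ in our chart near $x_0$. For $|z|<z_0$, with $z_0$ small, convolution by $\delta-zk$ is invertible on $L^2(G)$. By the inversion theorem of Christ and Geller \cite{ChG,CGGP}, the inverse is convolution by a smooth cosymbol of order zero. So $I-zK$ satisfies the hypothesis of (2).

Suppose that each of these operators had a parametrix in $\Pan^0$. Its cosymbol at $x_0$ would be an inverse $b_z$ of $\delta-zk$ that is analytic away from $0$. Then $\pi_\zeta(b_z)$ would be a two-sided inverse of $1-z\pi_\zeta(k)$ for real $\zeta$. By Lemma \ref{lem:entire}, the same would hold for all complex $\zeta$. This gives $\varrho\le1/z_0$ on $\CC$, a contradiction.
\end{proof}

\section{Systems of operators}\label{sec:systems}

The arguments of Sections \ref{sec:conv}--\ref{sec:par} apply entry by entry, or with matrix norms, to operators between analytic vector bundles. The construction of a left parametrix in Section \ref{sec:reduction} uses only a left inverse of the cosymbol. Dave and Haller \cite{DH} proved that such a left inverse exists under the Rockland condition. This condition asks that the cosymbol be injective on smooth vectors in each nontrivial irreducible unitary representation of each osculating group.

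\begin{corollary}
Let $M$ be an analytic filtered manifold whose osculating algebras are all of M\'etivier type. Let $P\in\Pan^m$ act between analytic vector bundles.
\begin{enumerate}
\item If $P$ satisfies the Rockland condition, then near each point it has a left inverse modulo analytic kernels in $\Pan^{-m}$.
\item If $P$ is $H$-elliptic, then it has a two-sided inverse modulo analytic kernels in $\Pan^{-m}(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the global statement in (2) remains to be proved. Local two-sided inverses are unique modulo analytic kernels. By the Cartan--Grauert theorem on $M\times M$, they are represented by a single kernel that is analytic off the diagonal. By Theorem \ref{thm:char}, this kernel lies in $\Pan^{-m}(M)$.
\end{proof}

\end{document}
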